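\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sd}{\mathsf d}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Quadratic spectral comparison under a lower Ricci bound]
{A quadratic spectral comparison for collapse under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact manifold with Ricci curvature bounded below and empty
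or convex boundary or, more generally, a compact $\RCD$ space. If the
distance spheres about one point have diameter at most $\eps$, we prove
that the inverse Laplacian of $X$ is within $C\eps^2$, in operator norm, of
that of the interval weighted by the areas of these spheres. If $X$ is
$\eps$-close to a closed manifold $Y$ of any dimension, we prove the same
estimate for a reduced operator on $Y$. No upper curvature bound, lower
volume bound or fibration is assumed, and the exponent two is optimal. For
thin convex domains in $\R^n$, the method locates the nodal set of each
fixed Neumann eigenfunction to within $O(\eps^2)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On a space that is very small in some directions, a function of moderate
energy can hardly vary in those directions. The bottom of the spectrum
should therefore be governed by an operator on a space of lower dimension.
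If a map $\Phi:X\to Y$ forgets the small directions, the natural candidate
is obtained by restricting the Rayleigh quotient to functions of $\Phi$:
\[
 v\longmapsto\frac{\int_X|\nabla(v\circ\Phi)|^2}{\int_X|v\circ\Phi|^2}.
\]
Its eigenvalues $\lambda_k$ lie above the eigenvalues $\mu_k$ of $X$. The
problem is to bound the difference without knowing what $X$ looks like at
the small scale.

For Euclidean convex domains this problem goes back to Jerison. Suppose that
\begin{equation}\label{eq:tube}
 \Om\subset(0,1)\times B^{n-1}_\eps(0)\ \text{is convex},\quad
 \diam\Om=1,\quad (0,0),(1,0)\in\overline\Om,
\end{equation}
and let $\Phi$ be the first coordinate $x_1$. The reduced problem is the
interval weighted by the volumes of the sections of $\Om$.

\begin{theorem}[Jerison \cite{Jer}; Choi--Jerison--Kim \cite{CJK}]\label{thm:CJK}
Under \eqref{eq:tube}, $\lambda_1-\mu_1\le C_n\eps$, and the first Neumann
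nodal set lies within $C_n\eps$ of the section through the zero of the
reduced eigenfunction.
\end{theorem}

In the plane, Zheng \cite{Zheng} bounded the width of the nodal line by
$C\eps^2$, and Steinerberger \cite{Stein} placed the extrema of the first
eigenfunction within $C\eps$ of the tips. The right order for the
eigenvalues was found recently.

\begin{theorem}[Hu, {\cite[Theorems 2.1 and 7.1]{Hu}}]\label{thm:Hu}
Under \eqref{eq:tube}, let $T$ be the inverse Neumann Laplacian on
functions of mean zero, and let $S$ be the lift to $\Om$ of the inverse of
the reduced operator. Then $0\le T-S\le16^n\eps^2I$. In particular,
$0\le\lambda_k-\mu_k\le16^n\eps^2\lambda_k^2$ for all $k\ge1$.
\end{theorem}

A thin convex domain is the flat example of a space that collapses with
Ricci curvature bounded below. Fukaya \cite{Fuk} proved that eigenvalues
converge under collapse with bounded sectional curvature, and conjectured
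that a lower Ricci bound suffices. His conjecture is now a theorem in the
class $\RCD(-\kappa,n)$ of spaces with Ricci curvature at least $-\kappa$
and dimension at most $n$.

\begin{theorem}[Cheeger--Colding \cite{CC3}; Gigli--Mondino--Savar\'e \cite{GMS}]\label{thm:CC}
If compact $\RCD(-\kappa,n)$ spaces of bounded diameter converge in the
measured Gromov--Hausdorff sense, then each eigenvalue of the Laplacian
converges to the corresponding eigenvalue of the limit.
\end{theorem}

Theorem~\ref{thm:CC} gives no rate, while the proof of
Theorem~\ref{thm:Hu} depends on flat sections and supporting hyperplanes.
One may ask whether the quadratic law is a Euclidean fact or a consequence
of the Ricci bound alone. The usual tools do not suggest the latter. At
distance $\eps$ from a geodesic, the Abresch--Gromoll inequality \cite{AG}
bounds the excess only by $\eps^{n/(n-1)}$, and this exponent passes into
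the harmonic approximation of distance functions in \cite{CC}.

We show that the Ricci bound is enough when the limit is a segment or a
closed manifold. Theorem~\ref{thm:segment} states that, if the distance
spheres about a point have diameter at most $\eps$, then
\[
 \frac{\lambda_k}{1+C\eps^2\lambda_k}\le\mu_k\le\lambda_k
 \qquad(k\ge1),
\]
where the $\lambda_k$ belong to the interval weighted by the areas of the
spheres. For nonnegative Ricci curvature, $C$ depends only on $n$.
Theorem~\ref{thm:manifold} gives the same inequalities for every space that
is $\eps$-close to a closed manifold $Y$, with a map $\Phi:X\to Y$ that we
construct. Theorem~\ref{thm:nodal} concerns eigenfunctions. For convex
domains it replaces $\eps$ by $\eps^2$ in the nodal estimate of
Theorem~\ref{thm:CJK}, in every dimension and for every fixed index. Limits
of dimension at least two with boundary or singularities are not treated,
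and our constants are not explicit.

As in \cite{Hu}, energy orthogonality turns an $O(\eps)$ approximation of
gradients into an $O(\eps^2)$ comparison of inverses. The work lies in
obtaining that approximation. For a segment we use a harmonic function $b$
that carries a unit flux from one end to the other. The maximum of
$|\nabla b|^2$ over $\{b=s\}$ is semiconvex in $s$; this quantity was
studied for Green functions by Colding \cite{Col}. The weak Harnack
inequality bounds the gap between this maximum and the average by a second
difference, and second differences telescope. Thus a reparametrization of
$b$ solves the eikonal equation with mean error $\eps^2$. A second
telescoping argument compares it with the distance function
(Section~\ref{sec:eikonal}). The use of a mean value inequality in place of
the pointwise excess bound follows Colding and Naber \cite{CN}. For a
manifold, we obtain $\Phi$ from a double obstacle problem, adapting an idea
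of Gigli and Mosconi \cite{GM}, and approximate by affine functions of
$\Phi$ at scale $\eps$ (Section~\ref{sec:manifold}).
Section~\ref{sec:sharp} shows that the exponent two cannot be raised.

\section{Statement and normalization}\label{sec:statement}

Let $n\ge2$ and $\kappa\ge0$. Throughout, $(X,\sd,m)$ is a compact
$\RCD(-\kappa,n)$ space, not a point, and $m$ is a probability measure of
full support. This class contains compact connected $n$-manifolds with
$\mathrm{Ric}\ge-\kappa$ and empty or convex boundary, their limits, and
convex bodies in $\R^n$. When there is a boundary, $\Delta$ is the Neumann
Laplacian. Integrals over subsets of $X$ are taken with respect to $m$, and
$\|\cdot\|$ is the $L^2$ norm. The eigenvalues of $-\Delta$ are
$0=\mu_0<\mu_1\le\cdots$, and $T=(-\Delta)^{-1}$ acts on functions of mean
zero.

Let $\Phi$ be a nonconstant Lipschitz map from $X$ to an interval or a
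closed manifold $Y$. Put $Jv=v\circ\Phi$. This is an isometry from
$L^2(\Phi_*m)$ into $L^2(m)$, and $P=J^*$ averages over the fibres. Let
$\mathcal V$ be the closure in $W^{1,2}(X)$ of
$\{Jv:v\text{ Lipschitz}\}$. The \emph{reduced operator} $A_\Phi$ is the
operator of the closed form $\|\nabla Jv\|^2$, $Jv\in\mathcal V$. Its
eigenvalues are $0=\lambda_0<\lambda_1\le\cdots$, and we set
\[
 S=JA_\Phi^{-1}P
\]
on functions of mean zero.

For the first theorem, fix $p\in X$, put $\rho=\sd(p,\cdot)$, and assume
that, for some $\eps>0$,
\begin{equation}\label{eq:thin}
 \max\rho=1,\qquad\diam\{\rho=t\}\le\eps\quad(0\le t\le1).
\end{equation}
We shall see that $\rho_*m=h(t)\dd t$. On a manifold, $h(t)$ is the area of
the sphere of radius $t$ divided by the total volume. Since
$|\nabla\rho|=1$, the reduced form is $\int_0^1h|v'|^2\dd t$. Thus
$A_\rho v=-h^{-1}(hv')'$, with natural endpoint conditions.

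\begin{theorem}\label{thm:segment}
Assume \eqref{eq:thin} and take $\Phi=\rho$. There is $C=C(n,\kappa)$ such
that
\begin{equation}\label{eq:main}
 \boxed{\quad0\le T-S\le C\eps^2I,\qquad
 \frac{\lambda_k}{1+C\eps^2\lambda_k}\le\mu_k\le\lambda_k\quad(k\ge1).\quad}
\end{equation}
Moreover, if $-\Delta u=\mu u$, $\mu>0$ and $\|u\|=1$, then
$w=\mu Su\in\mathcal V$ satisfies
\begin{equation}\label{eq:functions}
 \|\nabla(u-w)\|\le C\eps\mu,\qquad\|u-w\|\le C\eps^2\mu.
\end{equation}
\end{theorem}

Next let $Y$ be a closed connected Riemannian manifold of dimension
$l\ge1$, isometrically embedded in some $\R^\nu$. A map is an
\emph{$\eps$-isometry} if it changes distances by at most $\eps$ and has
$\eps$-dense image. It need not be continuous.

\begin{theorem}\label{thm:manifold}
\leavevmode
\begin{enumerate}
\item There is $A=A(n,\kappa,Y)$ with the following property. If
$\eps\le1/A$ and $f:X\to Y$ is an $\eps$-isometry, then within uniform
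distance $A\eps$ of $f$ there is a Lipschitz $A\eps$-isometry
$\Phi:X\to Y\subset\R^\nu$ with $|\Delta\Phi|\le A$.
\item For every $A\ge1$ there are $\eps_0>0$ and $C$, depending only on
$n,\kappa,Y,A$, such that \eqref{eq:main} and \eqref{eq:functions} hold for
every $\eps\le\eps_0$ and every Lipschitz $A\eps$-isometry $\Phi:X\to Y$
with $|\Delta\Phi|\le A$.
\end{enumerate}
\end{theorem}

\begin{remark*}[The reduced operators]
By scaling, if $\max\rho=D$ in Theorem~\ref{thm:segment}, the constant
depends only on $n$ and $\kappa D^2$. If $X$ has an $\eps$-isometry to a
segment, the spheres about a point mapped within $\eps$ of an end have
diameter $O(\eps)$, so the theorem covers every collapse to a segment. Part
(2) of Theorem~\ref{thm:manifold} applies to Riemannian submersions whose
fibres have diameter $O(\eps)$ and bounded mean curvature. There $A_\Phi$ is
the Laplacian of $Y$ weighted by the volume of the fibres. In general the
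coefficients of $A_\Phi$ contain a correction to the metric of $Y$, which is
weakly of order $\eps$; see Proposition~\ref{prop:coeff}. Some correction is
needed, as one sees by letting $X$ be $Y$ dilated by $1+\eps$.
\end{remark*}

Under \eqref{eq:thin}, choose $q$ with $\rho(q)=1$, and let
$e=\rho+\sd(q,\cdot)-1$ be the excess.

\begin{theorem}\label{thm:nodal}
For each $k\ge1$ there are $\eps_k>0$ and $C_k$, depending only on
$n,\kappa,k$, such that the following holds under \eqref{eq:thin} with
$\eps\le\eps_k$. The eigenvalues $\mu_k$ and $\lambda_k$ are simple, and
their eigenfunctions $u$ and $v$ satisfy
\begin{equation}\label{eq:nodal}
 u(x)=0\quad\Longrightarrow\quad
 \dist\bigl(\rho(x),v^{-1}(0)\bigr)\le C_k\bigl(\eps^2+e(x)\bigr).
\end{equation}
If $k=1$, every global extremum of $u$ lies within $C_1\eps$ of $p$ or $q$.
\end{theorem}

\begin{corollary}\label{cor:convex}
Let $\Om$ satisfy \eqref{eq:tube} with $\eps\le\eps_{n,k}$, and let $v$ be
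the $k$th eigenfunction of the interval weighted by the volumes of the
sections. Then the nodal set of the $k$th Neumann eigenfunction of $\Om$
lies within $C_{n,k}\eps^2$ of the union of the hyperplanes $\{x_1=t\}$,
$v(t)=0$.
\end{corollary}

Below, $C$ and $c$ are positive constants that depend only on the data
allowed in the theorem being proved. We write $a\simeq a'$ for
$ca\le a'\le Ca$.

\section{Estimates on RCD spaces}

We list the known facts that we use. Their constants depend only on $n$ and
on an upper bound for $\kappa(\diam X)^2$, so they are unaffected by
scaling. Inequalities for $\Delta$ are meant weakly. We write $B=B_r(x)$,
$2B=B_{2r}(x)$, and $(w)_B$ for the mean of $w$ over $B$, and we let $a\ge0$
be a constant.

\begin{enumerate}
\item[(F1)] The space is geodesic, $m$ is doubling and has no atoms, and
$\int_B|w-(w)_B|^2\le Cr^2\int_B|\nabla w|^2$ \cite{Sturm,Raj,BB}. In
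particular $\mu_1\ge c(\diam X)^{-2}$. If $|\nabla w|\le a$ on an open set,
then $w$ is locally $a$-Lipschitz there \cite{AGS}.

\item[(F2)] The function $\varrho=\sd(x,\cdot)$ satisfies
$|\nabla\varrho|=1$ almost everywhere, $\Delta\varrho^2\le C$, and
$\Delta\varrho\le C/\varrho$ away from $x$ \cite{Gig15}.

\item[(F3)] The weak maximum principle holds. For $r\le\diam X/10$,
\begin{align*}
 \Delta w\ge-a\text{ on }2B&\ \Longrightarrow\
   \sup_Bw\le C\bigl((w_+)_{2B}+ar^2\bigr),\\
 w\ge0,\ \Delta w\le a\text{ on }2B&\ \Longrightarrow\
   (w)_B\le C\bigl(\inf_Bw+ar^2\bigr),\\
 |\Delta w|\le a\text{ on }2B&\ \Longrightarrow\
   \sup_B|\nabla w|\le C\bigl(r^{-1}(|w|)_{2B}+ar\bigr).
\end{align*}
The first two are Moser's estimates \cite[Chapters 8--9]{BB}; the second is
the weak Harnack inequality. For the third see \cite{Jiang}. Subsolutions
are represented by their essential upper limits, and supersolutions by their
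essential lower limits.

\item[(F4)] Bochner's inequality holds with the Hessian term. If
$\Delta w\in L^2(X)$, then
$\|\Hess w\|^2\le\|\Delta w\|^2+\kappa\|\nabla w\|^2$, and
$|\nabla w|\in W^{1,2}$ with $|\nabla|\nabla w||\le|\Hess w|$
\cite{Gig18,DGP}. If $b$ is harmonic on an open set, then
$|\nabla b|^2\in W^{1,2}_{\mathrm{loc}}$ and
$\Delta|\nabla b|^2\ge-2\kappa|\nabla b|^2$ there \cite{ZZ}.

\item[(F5)] The heat kernel satisfies $p_t(x,y)\le C/m(B_{\sqrt t}(x))$ for
$\sqrt t\le\diam X$ \cite{JLZ}.

\item[(F6)] The inequality $\Delta w\le a$ is preserved by finite minima. If
$w_-\le w_+$ are Lipschitz, $\Delta w_-\ge-a$ and $\Delta w_+\le a$, then a
minimizer $F$ of the energy between $w_-$ and $w_+$ satisfies
$|\Delta F|\le a$. This is the Lewy--Stampacchia inequality of \cite{GM}.

\item[(F7)] Pointed $\RCD(-\kappa,n)$ spaces with normalized measures form a
compact class. For bounded diameter, eigenvalues converge, and normalized
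eigenfunctions subconverge uniformly. Functions that are bounded in
$W^{1,2}$ on a ball, with Laplacians bounded in $L^2$, subconverge strongly
in $W^{1,2}$ on smaller balls, and their Laplacians converge weakly
\cite{GMS,AH}.
\end{enumerate}

\begin{lemma}\label{lem:multiplier}
If $|\nabla F|+|\Delta F|\le a$ on $X$, then
\[
 \int_X\phi^2|\Hess F|^2\le C(\kappa)a^2\int_X\bigl(\phi^2+|\nabla\phi|^2\bigr),
 \qquad\phi\in W^{1,2}(X).
\]
\end{lemma}

\begin{proof}
We may take $\phi$ Lipschitz and regularize $F$ by the heat flow; the
general case follows by lower semicontinuity. Testing Bochner's inequality
with $\phi^2$ bounds the left side by
\[
 \int_X\Bigl(\phi^2\bigl((\Delta F)^2+\kappa|\nabla F|^2\bigr)
 +2\phi\,\Delta F\,\nabla\phi\cdot\nabla F
 -2\phi\Hess F(\nabla F,\nabla\phi)\Bigr).
\]
Young's inequality absorbs the last term.
\end{proof}

\section{Geometry of the spheres and a harmonic coordinate}\label{sec:geometry}

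In this section and the next we assume \eqref{eq:thin} with $\eps$ small.
Let $\gamma:[0,1]\to X$ be a minimizing geodesic from $p$ to $q$, and put
$d(t)=\min\{t,1-t\}$. Following a geodesic toward $p$ from the farther of
two points, we obtain
\begin{equation}\label{eq:dist}
 \sd(x,y)\le|\rho(x)-\rho(y)|+\eps.
\end{equation}
In particular $0\le e\le\eps$.

\begin{lemma}\label{lem:h}
We have $\rho_*m=h\dd t$ for a function $h$. If $d(t)\ge10\eps$, then
$h(s)\simeq h(t)$ for $|s-t|\le d(t)/2$, and
\[
 d(t)h(t)\simeq m\{\rho<t\}\quad(t\le\tfrac12),\qquad
 d(t)h(t)\simeq m\{\rho>t\}\quad(t\ge\tfrac12).
\]
\end{lemma}

\begin{proof}
Testing $\Delta\rho\le C/\rho$ with nonnegative functions of $\rho$ shows
that $t^{-C}\rho_*m$ has nonpositive derivative on $(0,\infty)$. Hence
$\rho_*m=h\dd t$ with $t^{-C}h(t)$ nonincreasing.

Write $d=d(t)$ and $V=m(B_{2d}(\gamma(t)))$. Consider the slabs where
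$\rho-t$ belongs to $(-3d/4,-d/2)$ and to $(d/2,3d/4)$, and the end region
in the statement. Each of these three sets contains a ball of radius $d/8$
centered on $\gamma$. By \eqref{eq:dist}, each lies in $B_{2d}(\gamma(t))$.
By doubling, all three have measure comparable to $V$. The monotonicity of
$t^{-C}h$, applied with the two slabs, gives $h(s)\simeq V/d$ for
$|s-t|\le d/2$.
\end{proof}

Let $X_-=\{\rho<\eps\}$ and $X_+=\{\rho>1-\eps\}$. Define
$b\in W^{1,2}(X)$, up to a constant, by
\[
 \int_X\nabla b\cdot\nabla z=(z)_{X_+}-(z)_{X_-},\qquad z\in W^{1,2}(X).
\]
Its Laplacian is bounded, so $b$ is Lipschitz. It is harmonic on
$\{\eps<\rho<1-\eps\}$. Taking for $z$ a function of $\rho$ gives the flux
identity
\begin{equation}\label{eq:flux}
 \int_X\phi(\rho)\,\nabla\rho\cdot\nabla b=\int\phi\dd t
\end{equation}
for bounded $\phi$ supported in $[\eps,1-\eps]$. Taking a truncation of $b$
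gives
\begin{equation}\label{eq:levels}
 \int_{\{s_1\le b\le s_2\}}|\nabla b|^2\le s_2-s_1,
\end{equation}
with equality if $b\le s_1$ on $X_-$ and $b\ge s_2$ on $X_+$. The maximum
principle gives
\begin{equation}\label{eq:max}
 \max_{\rho\le t}b=\max_{\rho=t}b,\qquad
 \min_{\rho\ge t}b=\min_{\rho=t}b\qquad(\eps<t<1-\eps).
\end{equation}

\begin{lemma}\label{lem:b}
We have $|\nabla b|\le C/h(\rho)$ where $d(\rho)\ge10\eps$. If
$d(t)\ge30\eps$, and $\rho(x)\le\rho(y)$ both lie within $d(t)/2$ of $t$,
then
\begin{equation}\label{eq:growth}
 c\bigl(\rho(y)-\rho(x)\bigr)-C\eps\le h(t)\bigl(b(y)-b(x)\bigr)
 \le C\bigl(\rho(y)-\rho(x)+\eps\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $0\le t\le1$ put $V(t)=m(B_\eps(\gamma(t)))$, and let $G(t)$ be the
supremum of $|\nabla b|$ on $B_{2\eps}(\gamma(t))$. The number
$\Gamma=\sup_tG(t)V(t)/\eps$ is finite. By \eqref{eq:dist} and doubling, on
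$B_{4\eps}(\gamma(t))$ we have
\[
 |\nabla b|\le C\Gamma\eps/V(t),\qquad|\Delta b|\le C/V(t).
\]
By \eqref{eq:levels}, the energy of $b$ on this ball is at most its
oscillation there, hence at most $C\Gamma\eps^2/V(t)$. The gradient estimate
and the Poincar\'e inequality now give
$G(t)^2\le C(\Gamma+1)\eps^2/V(t)^2$. Thus $\Gamma^2\le C(\Gamma+1)$, and so
$\Gamma\le C$. Since $V(t)\simeq\eps h(t)$ when $d(t)\ge10\eps$, the gradient
bound follows. It implies the upper bound in \eqref{eq:growth}. It also
shows that $b$ oscillates by at most $C\eps/h(t)$ on each of the spheres
concerned.

Put $t_1=\rho(x)$ and $t_2=\rho(y)$. By \eqref{eq:flux}, Cauchy--Schwarz,
\eqref{eq:levels} and \eqref{eq:max},
\begin{align*}
 (t_2-t_1)^2&\le m\{t_1<\rho<t_2\}\int_{\{t_1<\rho<t_2\}}|\nabla b|^2\\
 &\le C(t_2-t_1)h(t)\Bigl(\max_{\rho=t_2}b-\min_{\rho=t_1}b\Bigr).
\end{align*}
Together with the oscillation bound, this proves the lower bound.
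\end{proof}

\section{A quadratic estimate for the eikonal defect}\label{sec:eikonal}

Fix $t_0\in(0,1)$, and put $d=d(t_0)$, $h_0=h(t_0)$ and $\delta=\eps/d$. In
this section we divide the metric and the excess by $d$, and the measure by
$dh_0$. We put $r=(\rho-t_0)/d$, replace $b$ by
$h_0(b-b(\gamma(t_0)))/d$, and write $h$ for the density of $r_*m$. Formulas
\eqref{eq:flux} and \eqref{eq:levels} keep their form. For small $\delta$,
on $\{|r|<1/2\}$ we have
\begin{equation}\label{eq:scaled}
 h\simeq1,\qquad\Delta r\le C,\qquad\Delta b=0,\qquad|\nabla b|\le C,
\end{equation}
and \eqref{eq:growth} holds with $r,\delta,1$ in place of $\rho,\eps,h(t)$.

\begin{proposition}\label{prop:eikonal}
There are $\delta_0,\sigma_0\in(0,1/30)$, depending only on $n$ and
$\kappa$, such that the following holds for $\delta\le\delta_0$. On
$\Sigma=\{|r|<\sigma_0\}$ we can write $b=\Theta(\xi)$, where
$\Theta\in C^{1,1}(\R)$, $\Theta'\simeq1$, $|\Theta''|\le C$,
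$|\nabla\xi|\le1$, and
\begin{gather}
 \int_\Sigma\Bigl(1-|\nabla\xi|^2+|\nabla(r-\xi)|^2+|r-\xi|\Bigr)\le C\delta^2,
 \label{eq:eikonal}\\
 -C\delta^2\le r-\xi\le e+C\delta^2.\label{eq:pointwise}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:growth} and \eqref{eq:max}, there is a constant $\sigma>0$ such
that $b<-8\sigma$ on $\{r\le-1/4\}$ and $b>8\sigma$ on $\{r\ge1/4\}$. The
equality case of \eqref{eq:levels} then says that
\begin{equation}\label{eq:push}
 b_*\bigl(|\nabla b|^2m\bigr)=\dd s\quad\text{on }[-8\sigma,8\sigma].
\end{equation}
For integers $j$ with $|j\delta|\le7\sigma$, put $s_j=j\delta$ and
$Z_j=\{s_j\le b\le s_{j+1}\}$. By \eqref{eq:growth} and \eqref{eq:dist},
$Z_j$ lies in a ball of radius $C\delta$ and measure at most $C\delta$. The
double of this ball lies in $Z_j^*=\{s_{j-L}<b<s_{j+L}\}$, for a fixed
integer $L$. The weak Harnack inequality therefore gives
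\begin{equation}\label{eq:harnack}
 w\ge0,\ \Delta w\le a\text{ on }Z_j^*\quad\Longrightarrow\quad
 \int_{Z_j}w\le C\delta\Bigl(\inf_{b=s_j}w+a\delta^2\Bigr).
\end{equation}

\emph{Step 1: the maximal gradient on a level set.}
By (F4), the function $f=|\nabla b|^2+\kappa b^2$ is bounded and subharmonic
on $\{|r|<1/2\}$. Its chosen representative is upper semicontinuous. Put
\[
 M(s)=\max_{b=s}f,\qquad E(s)=M(s)-\kappa s^2,\qquad|s|\le8\sigma.
\]
If $\ell$ is affine, then $f-\ell(b)$ is subharmonic. The maximum principle
on the sets $\{s<b<s'\}$ thus shows that $M$ is convex. Since $M$ is
bounded, $M$ and $E$ are $C$-Lipschitz on $[-7\sigma,7\sigma]$. We have
$|\nabla b|^2\le E(b)$. By \eqref{eq:push},
\[
 \delta=\int_{Z_j}|\nabla b|^2\le C\delta\sup_{[s_j,s_{j+1}]}E.
\]
Hence $E\simeq1$ on $[-7\sigma,7\sigma]$ if $\delta_0$ is small.

Let $\ell_j$ be the affine function that agrees with $M$ at $s_{j-L}$ and
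$s_{j+L}$. On $Z_j^*$ the function $\ell_j(b)-f$ is superharmonic, and it is
at least $M(b)-f\ge0$. So \eqref{eq:harnack} yields
\[
 \int_{Z_j}\bigl(E(b)-|\nabla b|^2\bigr)
 \le C\delta\bigl(M(s_{j+L})-2M(s_j)+M(s_{j-L})\bigr).
\]
Sum over $|s_j|\le6\sigma$. The second differences telescope to $2L$ first
differences, each of size at most $C\delta$. Define
\[
 \xi=\int_0^bE(s)^{-1/2}\dd s\quad\text{on }\{|b|<7\sigma\}.
\]
Since $b$ is harmonic and $E$ is Lipschitz, we have shown that
\begin{equation}\label{eq:xi}
 |\nabla\xi|\le1,\qquad|\Delta\xi|\le C,\qquad
 \int_{\{|b|\le5\sigma\}}\bigl(1-|\nabla\xi|^2\bigr)\le C\delta^2.
\end{equation}

\emph{Step 2: the minimum of $r-\xi$ on a level set.}
Put $\psi=r-\xi$ and $\alpha(s)=\min_{b=s}\psi$. We claim that $\alpha$ is
nondecreasing on $[-6\sigma,6\sigma]$. Let $s<s'$ and $b(x)=s'$. Follow a
minimizing geodesic from $p$ to $x$ after its last passage through
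$\{b=s\}$. By \eqref{eq:max} and \eqref{eq:growth}, this arc lies in
$\{s\le b\le s'+C\delta\}$. Along it, $r$ increases at unit speed and $\xi$
is $1$-Lipschitz. Hence $\psi(x)\ge\alpha(s)$, which proves the claim.

It follows that $\psi-\alpha(s_{j-L})\ge0$ on $Z_j^*$ for $|s_j|\le5\sigma$.
Also $\Delta\psi\le C$. Thus \eqref{eq:harnack} gives
\begin{equation}\label{eq:psi}
 0\le\int_{Z_j}\bigl(\psi-\alpha(b)\bigr)
 \le C\delta\bigl(\alpha(s_j)-\alpha(s_{j-L})+\delta^2\bigr).
\end{equation}

\emph{Step 3: an energy identity.}
Since $|\nabla r|=1$,
\[
 2\nabla\psi\cdot\nabla b=\sqrt{E(b)}\,\bigl(1-|\nabla\xi|^2-|\nabla\psi|^2\bigr).
\]
Let $\phi\in C_c^1(-5\sigma,5\sigma)$. Test $\Delta b=0$ with
$\phi(b)\psi$, write $\psi=\alpha(b)+(\psi-\alpha(b))$, and use
\eqref{eq:push}. The result is
\begin{multline}\label{eq:identity}
 \frac12\int_X\phi(b)\sqrt{E(b)}\,|\nabla\psi|^2+\int\phi\dd\alpha\\
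 =\frac12\int_X\phi(b)\sqrt{E(b)}\,\bigl(1-|\nabla\xi|^2\bigr)
 +\int_X\phi'(b)\bigl(\psi-\alpha(b)\bigr)|\nabla b|^2.
\end{multline}
For $0<s\le4\sigma$ choose $0\le\phi\le1$ with $|\phi'|\le C$, equal to one
on $[-s-\sigma/4,s+\sigma/4]$ and supported in $[-s-\sigma/2,s+\sigma/2]$.
Put $\omega(s)=\alpha(s)-\alpha(-s)$. We estimate the right side of
\eqref{eq:identity} by \eqref{eq:xi} and by the sum of \eqref{eq:psi} over
$j$, which telescopes. This gives
\[
 \int_{\{|b|\le s\}}|\nabla\psi|^2+\omega(s)\le C\delta^2+C\delta\,\omega(s+\sigma).
\]
Since $\omega(5\sigma)\le C$, we first get $\omega(4\sigma)\le C\delta$, and
then
\begin{equation}\label{eq:psi2}
 \int_{\{|b|\le3\sigma\}}|\nabla\psi|^2+\omega(3\sigma)\le C\delta^2.
\end{equation}

\emph{Step 4: conclusion.}
Add $\alpha(0)$ to $\xi$, so that $\alpha(0)$ becomes zero. Choose
$\sigma_0$ with $\Sigma\subset\{|b|<\sigma\}$. Let $\Theta$ be the inverse
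of the map $b\mapsto\xi$, extended affinely to $\R$. By \eqref{eq:psi} and
\eqref{eq:psi2}, for $|s_j|\le2\sigma$ we have
\[
 \psi\ge-C\delta^2\ \text{on }Z_j,\qquad\int_{Z_j}|\psi|\le C\delta^3.
\]
With \eqref{eq:xi} and \eqref{eq:psi2}, this proves \eqref{eq:eikonal} and
the lower bound in \eqref{eq:pointwise}. Finally, $\psi-e$ differs by a
constant from $-\xi-\sd(q,\cdot)$, so $\Delta(\psi-e)\ge-C$ by (F2). For
$x\in\Sigma$, the ball $B_{2\delta}(x)$ has measure at least $c\delta$ and
meets a bounded number of the sets $Z_j$. Since $e\ge0$, (F3) gives
\[
 \psi(x)-e(x)\le C(|\psi|)_{B_{2\delta}(x)}+C\delta^2\le C\delta^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:field}
For $\delta\le\delta_0$,
\begin{equation}\label{eq:fieldscaled}
 \int_\Sigma\Bigl|\nabla b-\frac{\nabla r}{h(r)}\Bigr|^2\le C\delta^2,\qquad
 \int_{-\sigma_0}^{\sigma_0}|h\Theta'-1|\dd t\le C\delta^2.
\end{equation}
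\end{corollary}

\begin{proof}
By \eqref{eq:flux}, $\nabla r/h(r)$ is the orthogonal projection in
$L^2(\Sigma)$ of $\nabla b=\Theta'(\xi)\nabla\xi$ onto the fields of the
form $\phi(r)\nabla r$. Comparing with $\phi=\Theta'$, we bound the first
integral by $C\int_\Sigma(|\nabla\psi|^2+\psi^2)\le C\delta^2$. Next, for
$|\phi|\le1$ supported in $(-\sigma_0,\sigma_0)$, \eqref{eq:flux} gives
\[
 \int\phi\,(h\Theta'-1)\dd t
 =\int_\Sigma\phi(r)\bigl(\Theta'(r)-\Theta'(\xi)\nabla r\cdot\nabla\xi\bigr).
\]
Since $2(1-\nabla r\cdot\nabla\xi)=1-|\nabla\xi|^2+|\nabla\psi|^2$, the
second bound follows from \eqref{eq:eikonal}.
\end{proof}

In the original units, the first bound reads
\begin{equation}\label{eq:field}
 \int_{\{|\rho-t|<\sigma_0d(t)\}}\Bigl|\nabla b-\frac{\nabla\rho}{h(\rho)}\Bigr|^2
 \le\frac{C\eps^2}{d(t)h(t)}\qquad\text{if }d(t)\ge\eps/\delta_0.
\end{equation}

\section{Quadratic comparison of inverse operators on a segment}\label{sec:segment}

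The following Galerkin argument is the one used in \cite[Section 7]{Hu}. It
applies to every map $\Phi$.

\begin{lemma}\label{lem:galerkin}
Suppose that for each $g\in L^2(X)$ of mean zero there is $w\in\mathcal V$
with $\|\nabla(Tg-w)\|\le C\eps\|g\|$. Then \eqref{eq:main} and
\eqref{eq:functions} hold.
\end{lemma}

\begin{proof}
For $z\in\mathcal V$, both $\int\nabla Tg\cdot\nabla z$ and
$\int\nabla Sg\cdot\nabla z$ equal $\int gz$. So $Sg$ is a best
approximation of $Tg$ from $\mathcal V$ in energy, and
\begin{equation}\label{eq:square}
 \langle(T-S)g,g\rangle=\int_X\nabla(T-S)g\cdot\nabla Tg
 =\|\nabla(T-S)g\|^2.
\end{equation}
The right side is at most $C^2\eps^2\|g\|^2$, which proves the operator
inequality. The min--max principle then gives
$0\le\mu_k^{-1}-\lambda_k^{-1}\le C^2\eps^2$. Taking $g=\mu u$ gives
\eqref{eq:functions}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:segment}]
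By (F1), $\|\nabla Tg\|\le C\|g\|$, so we may assume that $\eps$ is small.
Put $\eta=\eps/\delta_0$. Let $\chi:[0,1]\to[0,1]$ vanish where $d\le\eta$,
equal one where $d\ge2\eta$, and satisfy $|\chi'|\le1/\eta$. Given $g$ of
mean zero, set
\[
 F(t)=\int_{\{\rho<t\}}g=-\int_{\{\rho>t\}}g,\qquad v'=-\frac{\chi F}{h}.
\]
Then $v$ is Lipschitz and $F'=h\,Pg$. Since $b$ is harmonic near the support
of $\chi(\rho)$, every Lipschitz $z$ satisfies
\begin{equation}\label{eq:residual}
 \int_X\nabla(Tg-Jv)\cdot\nabla z=\int_XRz-\int_XW\cdot\nabla z,
\end{equation}
where
\[
 R=g-(\chi F)'(\rho)\,\nabla\rho\cdot\nabla b,\qquad
 W=(\chi F)(\rho)\Bigl(\nabla b-\frac{\nabla\rho}{h(\rho)}\Bigr).
\]

We first estimate $R$. On the support of $\chi'$, Lemma~\ref{lem:h} gives
$F^2\le C\eps h\|g\|^2$. Together with $|\nabla b|\le C/h$, this shows that
$\|R\|\le C\|g\|$. By \eqref{eq:flux},
\[
 \int_{\{\rho<t\}}R=(1-\chi(t))F(t).
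\]
This vanishes for $2\eta\le t\le1-2\eta$ and for $t=1$. We can therefore cut
$X$ into slabs of thickness comparable to $\eps$, on each of which $R$ has
integral zero. By \eqref{eq:dist}, these slabs lie in balls of radius
$C\eps$ with bounded overlap. The Poincar\'e inequality on these balls gives
\[
 \Bigl|\int_XRz\Bigr|\le C\eps\|g\|\,\|\nabla z\|.
\]

To estimate $W$, put $H(t)=m\{\rho<t\}$, $F_*(t)=\int_{\{\rho<t\}}|g|$ and
$t_j=(1+\sigma_0)^j\eta$ for $j\ge0$. If $t_j\le1/2$, then \eqref{eq:field}
and Lemma~\ref{lem:h} give
\[
 \int_{\{t_j<\rho<t_{j+1}\}}|W|^2\le C\eps^2\frac{F_*(t_{j+1})^2}{H(t_j)}
 \le C\eps^2\int_{t_{j+1}}^{t_{j+2}}\Bigl(\frac{F_*}{H}\Bigr)^2h\dd t.
\]
As in \cite{Hu}, we use Hardy's inequality in the variable $H$. It gives
\[
 \int_0^1\Bigl(\frac{F_*}{H}\Bigr)^2h\dd t\le4\int_0^1(P|g|)^2h\dd t\le4\|g\|^2.
\]
The half $\{\rho>1/2\}$ is treated in the same way, with the second formula
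for $F$. Hence $\|W\|\le C\eps\|g\|$. By \eqref{eq:residual} and density,
$\|\nabla(Tg-Jv)\|\le C\eps\|g\|$, and Lemma~\ref{lem:galerkin} applies.
\end{proof}

\section{Quadratic comparison of inverse operators on a closed manifold}\label{sec:manifold}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}(1)]
Let $\phi$ be a coordinate function of $Y\subset\R^\nu$. A function of small
$C^2$ norm is concave with respect to the cost $\sd_Y^2/2$
\cite[Theorem 13.5]{Vil}. So there are a constant $\Lambda=\Lambda(Y)>0$ and
a Lipschitz function $\phi^*$ with
\[
 \phi(y)=\min_{y'\in Y}\bigl(\Lambda\sd_Y(y,y')^2+\phi^*(y')\bigr).
\]
Take a finite $\eps$-dense set $\{x_i\}\subset X$ and put
\[
 w_+(x)=\min_i\bigl(\Lambda\sd(x,x_i)^2+\phi^*(f(x_i))\bigr).
\]
The points $f(x_i)$ are $3\eps$-dense in $Y$, so
$|w_+-\phi\circ f|\le C\eps$. By (F2) and (F6), $\Delta w_+\le C$. The same
construction for $-\phi$ gives $w_-$ with $|w_--\phi\circ f|\le C\eps$ and
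$\Delta w_-\ge-C$. Apply (F6) to the obstacles $w_--C\eps\le w_++C\eps$.

Doing this for each coordinate gives $F:X\to\R^\nu$ with $|F-f|\le C\eps$
and $|\Delta F|\le C$. By (F3), $|\nabla F|\le C$. For small $\eps$, let
$\Phi$ be $F$ followed by the nearest point projection onto $Y$. Then
$\sd_Y(\Phi,f)\le C\eps$, and the chain rule gives $|\Delta\Phi|\le C$.
\end{proof}

From now on $\Phi$ is as in part (2). By (F3), $|\nabla\Phi|\le C$.

\begin{lemma}\label{lem:local}
There is $R\ge100A$, depending only on $n,\kappa,Y,A$, with the following
property. Let $\eps\le R^{-2}$, $r=R\eps$ and $B=B_r(x)$. Then
\begin{equation}\label{eq:gram}
 \bigl(|\nabla(\tau\cdot\Phi)|^2\bigr)_B\ge\tfrac12|\tau|^2,
 \qquad\tau\in T_{\Phi(x)}Y.
\end{equation}
If $\Delta w\in L^2(X)$ and $\int_B\nabla w\cdot\nabla(\tau\cdot\Phi)=0$ for
all such $\tau$, then
\begin{equation}\label{eq:local}
 \int_B|\nabla w|^2\le Rr^2\int_{4B}\bigl(|\Hess w|^2+|\Delta w|^2\bigr).
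\end{equation}
\end{lemma}

\begin{proof}
Suppose that there are counterexamples with $R_i\to\infty$. Then
$r_i\to0$. Divide the metrics by $r_i$ and normalize the measures by
$m_i(B)=1$. Let $z_i$ be the orthogonal projection of
$(\Phi_i-\Phi_i(x_i))/r_i$ onto $T_{\Phi_i(x_i)}Y\cong\R^l$. Since
$\eps_i/r_i\to0$, the maps $z_i$ are pointed Gromov--Hausdorff
approximations to $\R^l$. They satisfy $|\nabla z_i|\le C$ and
$|\Delta z_i|\le Cr_i$. By (F7), a subsequence of the spaces converges to
$\R^l$ with a measure for which it is $\RCD(0,n)$. By the splitting theorem
\cite{Gig13}, this measure is a multiple of Lebesgue measure. By (F7) again,
$z_i$ converges to the identity strongly in $W^{1,2}_{\mathrm{loc}}$. Thus
\eqref{eq:gram} holds for large $i$.

So \eqref{eq:local} fails for some $w_i$. Normalize $(w_i)_B=0$ and
$\int_B|\nabla w_i|^2=1$. Then $\Hess w_i$ and $\Delta w_i$ tend to zero in
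$L^2(4B)$. By (F4) and the Poincar\'e inequality, $|\nabla w_i|-1$ also
tends to zero in $L^2(4B)$. By (F7), a subsequence of $w_i$ converges
strongly in $W^{1,2}(2B)$ to a harmonic function $w$ on a Euclidean ball,
with $|\nabla w|=1$. Such a function is affine. But the orthogonality
conditions pass to the limit and give $\int_B\nabla w=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}(2)]
Let $u=Tg$ and $r=R\eps$. Choose a maximal $r/8$-separated set
$\{x_j\}\subset X$, and put $B_j=B_r(x_j)$. The balls $5B_j$ have bounded
overlap. Choose affine functions $\ell_j(y)=\tau_j\cdot y+c_j$, with
$\tau_j\in T_{\Phi(x_j)}Y$, such that $w_j=u-\ell_j\circ\Phi$ has mean zero
on $B_j$ and satisfies the orthogonality conditions of
Lemma~\ref{lem:local}. By \eqref{eq:gram} this is possible, and
$|\tau_j|\le Ca_j$, where $a_j=(|\nabla u|)_{B_j}$. By \eqref{eq:local},
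\[
 \int_{B_j}|\nabla w_j|^2\le C\eps^2\int_{4B_j}
 \bigl(|\Hess u|^2+g^2+|\nabla u|^2+a_j^2|\Hess\Phi|^2\bigr).
\]
In the last term, write $a_j^2\le2|\nabla u|^2+2(|\nabla u|-a_j)^2$. Apply
Lemma~\ref{lem:multiplier} to the product of $|\nabla u|-a_j$ and a
$1/r$-Lipschitz cutoff that equals one on $4B_j$ and vanishes outside
$5B_j$. With (F4) and the Poincar\'e inequality, this gives
\[
 \int_{4B_j}(|\nabla u|-a_j)^2|\Hess\Phi|^2\le C\int_{5B_j}|\Hess u|^2.
\]
Now sum over $j$ and apply Lemma~\ref{lem:multiplier} with
$\phi=|\nabla u|$. By (F4) and (F1),
\begin{equation}\label{eq:sum}
 \sum_j\int_{B_j}|\nabla w_j|^2
 \le C\eps^2\bigl(\|\Hess u\|^2+\|g\|^2+\|\nabla u\|^2\bigr)\le C\eps^2\|g\|^2.
\end{equation}

The points $\Phi(x_j)$ are $r/16$-separated and $r/4$-dense in $Y$. Hence
there is a partition of unity $\{\zeta_j\}$ on $Y$ in which $\zeta_j$ is
$C/r$-Lipschitz and supported in $B_{r/2}(\Phi(x_j))$. Then
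$\zeta_j\circ\Phi$ is supported in $B_j$. The Lipschitz function
$v=\sum_j\zeta_j\ell_j$ on $Y$ satisfies
$u-Jv=\sum_j(\zeta_j\circ\Phi)w_j$. By the Poincar\'e inequality and
\eqref{eq:sum},
\[
 \|\nabla(u-Jv)\|^2\le C\sum_j\int_{B_j}\bigl(|\nabla w_j|^2+r^{-2}w_j^2\bigr)
 \le C\eps^2\|g\|^2.
\]
Lemma~\ref{lem:galerkin} completes the proof.
\end{proof}

We also record how the reduced form is related to the metric of $Y$.

\begin{proposition}\label{prop:coeff}
For small $\eps$, every smooth $v$ on $Y$ and every Lipschitz $\phi$ on $X$
satisfy
\[
 \Bigl|\int_X\phi\,\bigl(|\nabla(v\circ\Phi)|^2-|\nabla v|^2\circ\Phi\bigr)\Bigr|
 \le C\eps\|v\|_{C^2}^2\int_X\bigl(|\phi|+|\nabla\phi|\bigr).
\]
\end{proposition}

\begin{proof}
Near each point of $Y$ there are smooth distance functions
$v_i=\sd_Y(y_i,\cdot)$ such that the tensors
$\mathrm dv_i\otimes\mathrm dv_i$ form a frame for the symmetric tensors. By
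a partition of unity and the chain rule, it suffices to treat $v=v_i$, with
$\phi\ge0$ supported in the preimage of such a neighborhood. Put
$F=v_i\circ\Phi$ and $\varrho=\sd(x_i,\cdot)$, where $\Phi(x_i)$ is within
$A\eps$ of $y_i$. On that preimage $|F-\varrho|\le C\eps$, and by (F2)
$\beta=Cm-\Delta(F+\varrho)$ is a nonnegative measure. It satisfies
$\int\phi\dd\beta\le C\int(\phi+|\nabla\phi|)$. Since
$|\nabla F|^2-1=\nabla(F-\varrho)\cdot\nabla(F+\varrho)$, integration by
parts gives
\[
 \int_X\phi\,(|\nabla F|^2-1)=\int_X(F-\varrho)\phi\dd\beta
 -\int_X(F-\varrho)\bigl(C\phi+\nabla\phi\cdot\nabla(F+\varrho)\bigr).
\]
The estimate follows.
\end{proof}

\section{Location of nodal sets and extrema}\label{sec:nodal}

\begin{proof}[Proof of Theorem~\ref{thm:nodal}]
Constants may now depend on $k$. We normalize $\|u\|=\|Jv\|=1$.

\emph{Step 1: consequences of compactness.}
By (F7) and \eqref{eq:dist}, any sequence of spaces with $\eps\to0$
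subconverges to $[0,1]$ with a density $h_\infty$. This density satisfies
the estimates of Lemma~\ref{lem:h} for all $0<t<1$. An eigenfunction $U$ of
the limit is Lipschitz and satisfies
\begin{equation}\label{eq:limit}
 h_\infty(t)U'(t)=-\lambda\int_0^th_\infty U\dd s=\lambda\int_t^1h_\infty U\dd s.
\end{equation}
Hence $|U'(t)|\le C\lambda t\max_{[0,t]}|U|$ for $t\le1/2$, so $U(0)=0$
forces $U=0$. The same holds at $t=1$. In particular the limiting
eigenvalues are simple. For $k=1$ the function $U$ changes sign once, so by
\eqref{eq:limit} it is strictly monotone.

It follows from (F7) that there is $a=a(n,\kappa,k)\in(0,1/4)$ such that,
for small $\eps$,
\[
 |\mu_j-\mu_k|\ge a\ \ (j\ne k),\qquad\mu_k+|u|\le C,\qquad
 |u|\ge a\ \text{where }d(\rho)\le a.
\]
By Theorem~\ref{thm:segment}, $\lambda_k$ is simple as well, and
$\|(T-\lambda_k^{-1})Jv\|=\|(T-S)Jv\|\le C\eps^2$. Thus, for a suitable sign
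of $v$,
\begin{equation}\label{eq:L2}
 \|u-Jv\|+|\lambda_k-\mu_k|\le C\eps^2.
\end{equation}
On $[a/2,1-a/2]$ we have $h\simeq1$, and by \eqref{eq:L2} the $L^2$ norm of
$v$ there is comparable to one. The equation $(hv')'=-\lambda_khv$ then
gives
\begin{equation}\label{eq:nondeg}
 |v|+|hv'|\simeq1\quad\text{on }[a/2,1-a/2].
\end{equation}

\emph{Step 2: a pointwise estimate.}
Let $u(x)=0$ and $t_0=\rho(x)$, so that $d(t_0)\ge a$. Apply
Section~\ref{sec:eikonal} at $t_0$. The scaling factors are comparable to
one. We may therefore use \eqref{eq:eikonal}, \eqref{eq:pointwise} and
\eqref{eq:fieldscaled} in the original units, with $\rho$ and $\eps$ in
place of $r$ and $\delta$, on a slab $\Sigma=\{|\rho-t_0|<c\}$. Let
$(\tilde v,\tilde w)$ solve
\[
 \tilde v'=\Theta'\tilde w,\qquad\tilde w'=-\mu_k\tilde v/\Theta',\qquad
 (\tilde v,\tilde w)(t_0)=(v,hv')(t_0).
\]
The pair $(v,hv')$ solves the same system with $1/h$ and $\lambda_k$ in
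place of $\Theta'$ and $\mu_k$. By \eqref{eq:fieldscaled}, \eqref{eq:L2} and
Gronwall's inequality, $|v-\tilde v|\le C\eps^2$ for $|t-t_0|<c$.

Since $\nabla(\tilde v(\xi))=\tilde w(\xi)\nabla b$ and $b$ is harmonic, we
have $\Delta(\tilde v(\xi))=-\mu_k\tilde v(\xi)|\nabla\xi|^2$. Hence
$z=u-\tilde v(\xi)$ satisfies
\[
 \Delta z=-\mu_kz-\mu_k\tilde v(\xi)\bigl(1-|\nabla\xi|^2\bigr)\quad\text{on }\Sigma.
\]
Let $f$ equal $\Delta z$ on $\Sigma$ and zero elsewhere. By
\eqref{eq:eikonal} and \eqref{eq:L2},
\[
 \|z\|_{L^1(\Sigma)}+\|f\|_{L^1}\le C\eps^2,\qquad\|f\|_{L^\infty}\le C.
\]
A ball of radius $s\in[\eps,1]$ centered in $\Sigma$ has measure at least
$cs$. So (F5) gives $|e^{t\Delta}f|\le C\eps^2t^{-1/2}$ on $\Sigma$ for
$\eps^2\le t\le1$. For $t\le\eps^2$ we use $|e^{t\Delta}f|\le C$. Therefore
$z_1=\int_0^1e^{t\Delta}f\dd t$ satisfies
\[
 |z_1|\le C\eps^2,\qquad|\Delta(z+z_1)|=|e^\Delta f|\le C\eps^2
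 \qquad\text{on }\Sigma.
\]
Apply (F3) to $\pm(z+z_1)$ on a ball of fixed radius about $x$. We obtain
$|\tilde v(\xi(x))|=|z(x)|\le C\eps^2$. By \eqref{eq:pointwise},
\[
 |v(t_0)|=|\tilde v(t_0)|\le C\bigl(\eps^2+e(x)\bigr).
\]
The right side is at most $C\eps$. By \eqref{eq:nondeg}, $v'$ has constant
sign and $|v'|\ge c$ on an interval of fixed length about $t_0$. So $v$ has
a zero within $C|v(t_0)|$ of $t_0$. This proves \eqref{eq:nodal}.

\emph{Step 3: extrema.}
Let $k=1$, and choose the sign so that $u(p)>0$. Let $x$ be a maximum point
and $t=\rho(x)$. The limiting eigenfunctions are strictly monotone, so for
small $\eps$ we have $t+\eps\le a$ and $u\ge a$ on $\{\rho\le a\}$. The
function $u(x)-u$ is nonnegative, vanishes at $x$, and has bounded
Laplacian. The last two estimates in (F3) give $|\nabla u|\le C\eps$ on
$B_{3\eps}(x)$, which contains $\{t\le\rho\le t+\eps\}$. Test the equation
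for $u$ with the function of $\rho$ that equals one up to $t$ and falls
linearly to zero at $t+\eps$. If $t\ge10\eps$, Lemma~\ref{lem:h} gives
\[
 c\,t\,h(t)\le\mu_1a\,m\{\rho<t\}\le C\,m\{t<\rho<t+\eps\}\le C\eps h(t).
\]
Hence $t\le C\eps$. The same argument at a minimum point gives
$1-t\le C\eps$, and \eqref{eq:dist} places that point within $C\eps$ of $q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
The space $X=\overline\Om$, with normalized Lebesgue measure, is
$\RCD(0,n)$. With $p=(0,0)$ and $q=(1,0)$, it satisfies \eqref{eq:thin} with
$3\eps$ in place of $\eps$. Where $d(\rho)\ge a/2$, direct computation gives
\[
 |x_1-\rho|+|\nabla(x_1-\rho)|^2+e\le C\eps^2.
\]
Thus, on a slightly smaller slab, \eqref{eq:eikonal} holds with $x_1$ in
place of $\rho$, and \eqref{eq:pointwise} becomes $|x_1-\xi|\le C\eps^2$.
The flux identity \eqref{eq:flux} holds for $x_1$ when $\phi$ is supported
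in $[a/2,1-a/2]$. The normalized volume of the sections is comparable to one
on that interval, by convexity. So the proof of Corollary~\ref{cor:field}
applies to $x_1$ and this weight. Theorem~\ref{thm:Hu} gives \eqref{eq:L2}
for $\Phi=x_1$. Step 2 above now applies with $x_1$ in place of $\rho$, and
without the excess term.
\end{proof}

\section{Sharpness of the exponent}\label{sec:sharp}

The rectangles used in \cite[Section 9]{Hu} also serve for the distance
function.

\begin{proposition}
Let $X=[0,a]\times[0,\eps]$ with $a=\sqrt{1-\eps^2}$, and let $p$ be the
origin. Then the spheres have diameter at most $2\eps$, and
$\lambda_1-\mu_1\ge\pi^2\eps^2/8$ for small $\eps$.
\end{proposition}

\begin{proof}
On a sphere each coordinate varies by at most $\eps$. We have
$u=\sqrt2\cos(\pi x/a)$, $\mu_1=\pi^2/a^2$ and $\mu_2=4\mu_1$. Write the
normalized reduced eigenfunction as $Jv=\theta u+w$, with $w$ orthogonal to
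$1$ and $u$. Then
\[
 \lambda_1-\mu_1=\|\nabla w\|^2-\mu_1\|w\|^2\ge\tfrac34\|\nabla w\|^2.
\]
By Theorem~\ref{thm:segment}, it follows that $\theta^2\ge1/2$ for small
$\eps$. Since $\nabla Jv$ is parallel to $\nabla\rho$, we have
$|\nabla w|\ge|\theta u_x|\,y/\rho\ge|\theta u_x|\,y$. Hence
$\|\nabla w\|^2\ge\pi^2\eps^2/6$.
\end{proof}

On the nodal segment $\{x=a/2\}$ of this rectangle, the coordinate along the
diagonal varies by exactly $\eps^2$. So the exponent in
Corollary~\ref{cor:convex} is optimal too. Finally, no choice of the map
$\Phi$ can improve the operator estimate in Theorem~\ref{thm:manifold}.

\begin{proposition}
Let $Y=\R/2\pi\mathbb Z$ and $X=Y\times(\R/2\pi\eps\mathbb Z)$. For every
nonconstant Lipschitz map $\Phi:X\to Y$,
\[
 \|T-S\|\ge\frac{\eps^2}{1+\eps^2}.
\]
\end{proposition}

\begin{proof}
Let $N=(N_1,N_2)$ be a measurable unit vector field orthogonal to
$\nabla\Phi$. It is orthogonal to the gradient of every element of
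$\mathcal V$. By \eqref{eq:square}, every smooth $u$ of mean zero satisfies
\[
 \|N\cdot\nabla u\|^2\le\|T-S\|\,\|\Delta u\|^2.
\]
Adding these inequalities for $\cos x$ and $\sin x$ gives
$\|N_1\|^2\le\|T-S\|$. For $\cos(y/\eps)$ and $\sin(y/\eps)$ we get
$\|N_2\|^2\le\eps^{-2}\|T-S\|$. The two left sides add up to one.
\end{proof}

\end{document}
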